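# A trace proof of the existence and uniqueness of the canonical sub-Riemannian connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grong proved that a sub-Riemannian manifold with constant symbol carries a unique grading and compatible affine connection satisfying two explicit identities. His proof translates a theorem of Morimoto, which rests on Tanaka's prolongation theory and on the structure theory of graded Lie algebras. We give a self-contained proof. Its algebraic core is one trace identity, used twice, and the rest is a finite iteration on the manifold itself. The same argument gives a canonical grading and metric connection when the symbol is not constant.

## 1. Known results and what is new

The main theorem of Grong's paper [G, Theorem 6.3] is Theorem 1 below. Grong deduces it from Morimoto's theorem [M08] that the nonholonomic frame bundle carries a unique normal Cartan connection. Morimoto's theorem has two ingredients.

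**(a) The Tanaka prolongation of a sub-Riemannian symbol has no positive part** [M08, Proposition 1]. The shortest general account I know is that of Alekseevsky, Medvedev and Slovák [AMS, §2], which proceeds as follows.

1. Construct the full prolongation as a graded Lie algebra.
2. Apply Tanaka's finiteness criterion [T, Corollary 2 of Theorem 11.1].
3. If the positive part is nonzero, extract a graded semisimple subalgebra by a structure theorem of Yatsui.
4. Observe that its grading element cannot lie in a compact algebra.

Hong and Morimoto [HM, §8] also use Yatsui's work, and Grong and Slovák [GS] quote (a) from Morimoto. Direct proofs are known for rank two [KVL, Appendix B] and for contact symbols [GK, Lemma 5.1].

**(b) A general construction of normal Cartan connections** [M93, Theorem 3.10.1]. More direct constructions appear in [AD] and [Č]. Given (a), this ingredient reduces to the familiar normalization of curvature degree by degree [ČS, §3.1]. Grong and Slovák point this out and record the required variation formula on the frame bundle [GS, §3].

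**What is new.** Lemma 2 replaces the whole chain in (a) by an elementary trace computation, valid in every rank and step. It proves more than (a), because it uses only the torsion component of the cocycle equation. Its last step is the classical uniqueness argument for the Levi-Civita connection. Taking a trace against the grading derivation is suggested by the usual Killing form calculations in graded semisimple Lie algebras.

Section 4 carries out the standard normalization scheme in full, directly on $M$. I claim no novelty for that scheme.

Sections 3 and 4 are the entire proof. They use no prolongations, Cartan connections or structure theory of Lie algebras, and no result of the papers above. Apart from linear algebra and the basic calculus of connections, they need one textbook fact: an orbit of a smooth action of a compact Lie group is an embedded submanifold, over which the orbit map has smooth local sections.

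Sections 5 and 6 are supplements. The first drops the constant symbol hypothesis, and the second recovers Grong's flatness theorems.

## 2. The statement

All objects are smooth. We use positive weights, so our $E^k$ is Grong's $E^{-k}$.

**The symbol.** Let $(M,E,g)$ be a bracket-generating, equiregular sub-Riemannian manifold of step $s$. Brackets of at most $k$ sections of $E$ span a subbundle $E^k$, with $E^0=0$ and $E^s=TM$. Put
$$N_k=E^k/E^{k-1},\qquad N=N_1\oplus\dots\oplus N_s .$$
Elements of the layer $N_k$ have *weight* $k$. The bracket of vector fields makes each fibre of $N$ a graded Lie algebra generated by $N_1=E$, called the *symbol*. An *isometry* of symbols is a graded Lie algebra isomorphism preserving $g$. The symbol is *constant* if all fibres are isometric.

**Inner products.** Extend $g$ to $N$ recursively. The layers are orthogonal, and for $k\ge2$ the layer $N_k$ carries the quotient inner product of the surjective bracket $(\Lambda^2N)_k\to N_k$. Here the $e_i\wedge e_j$, $i<j$, are orthonormal when the $e_i$ are. Isometries preserve this extension. Spaces of linear maps carry the Hilbert–Schmidt inner product.

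The *selector* $\chi:N\to\Lambda^2N$ is the adjoint of the bracket:
$$\langle\chi(v),a\wedge b\rangle=\langle v,[a,b]\rangle .$$

Let $\mathfrak s_x$ be the Lie algebra of weight-preserving derivations of $N_x$ that are skew on $E_x$. If $D\in\mathfrak s_x$, then $e^{tD}$ is an isometry, so $D$ is skew on all of $N_x$.

**Gradings and connections.** A *grading* is a splitting $TM=V_1\oplus\dots\oplus V_s$ with $E^k=E^{k-1}\oplus V_k$. Equivalently, it is an isomorphism $I:TM\to N$ that maps $E^k$ onto $N_1\oplus\dots\oplus N_k$ and induces the identity on each $E^k/E^{k-1}$. Then $V_k=I^{-1}N_k$.

A grading transports the inner product, $\chi$, $\mathfrak s$ and the tensor
$$\mathbb T(a,b)=-[a,b]$$
to $TM$. An affine connection is *strongly compatible* with $(E,g,I)$ if it preserves each $V_k$, the metric $g$ and $\mathbb T$. We regard its torsion $T$ and curvature $R$ as linear maps on $\Lambda^2TM$.

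**Theorem 1 (Grong).** *Suppose that $(M,E,g)$ has constant symbol. There is exactly one pair consisting of a grading $I$ and a strongly compatible connection $\nabla$ such that*
$$\langle R(\chi(v)),D\rangle=\langle T(v,\cdot),D\rangle ,\tag{A}$$
$$\langle T(\chi(v)),w\rangle=-\langle T(v,\cdot),\mathbb T(w,\cdot)\rangle \tag{B}$$
*for all $D\in\mathfrak s$, $v\in V_i$ and $w\in E^{i-1}$, $1\le i\le s$.*

The printed statement in [G] has $v\in E^i$, but its proof takes $v\in V_i$, and this must be the meaning. Otherwise, for $s\geq 2$, one could put $v=w\in E$ in (B) and obtain $|\mathbb T(v,\cdot)|^2=0$ for all $v\in E$, which is false. For (A) the two readings agree by linearity.

## 3. The trace lemma

In this section $N$ and $\mathfrak s$ denote the fibres at one point.

**Lemma 2.** *Let $\omega:N\to\mathfrak s$, $a\mapsto\omega_a$, and $\theta:N\to N$ be linear, with $\theta(N_1)=0$. Suppose that*
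$$\omega_ab-\omega_ba+[\theta a,b]+[a,\theta b]-\theta[a,b]=0\qquad(a,b\in N).\tag{1}$$
*Then $\omega=0$ and $\theta=0$.*

*Proof.* Put $t_ab=\omega_ab-\omega_ba$. Equation (1) says that
$$t_a=\theta\operatorname{ad}_a-\operatorname{ad}_a\theta-\operatorname{ad}_{\theta a}.$$
Let $D$ be any weight-preserving derivation, not necessarily skew, and let $\lambda\in\mathbb R$. Then $[D-\lambda,\operatorname{ad}_a]=\operatorname{ad}_{Da}$. The map $(D-\lambda)\operatorname{ad}_{\theta a}$ raises weights, so it has trace zero. Cyclicity of the trace therefore gives
$$\operatorname{tr}\big((D-\lambda)\,t_a\big)=-\operatorname{tr}(\theta\operatorname{ad}_{Da}).\tag{2}$$
We use (2) twice. All sums run over an orthonormal basis of homogeneous vectors.

First let $a\in N_k$, let $\lambda=k$, and let $D$ be the grading derivation, which multiplies $N_j$ by $j$. The left side of (2) is
$$\sum_b(\operatorname{weight}(b)-k)\,\langle\omega_ab-\omega_ba,\,b\rangle .$$
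Every term vanishes, because $\omega_a$ is skew and $\omega_ba\in N_k$. The right side is $-k\operatorname{tr}(\theta\operatorname{ad}_a)$. Thus $\operatorname{tr}(\theta\operatorname{ad}_a)=0$ for homogeneous $a$, and hence for all $a$. So the right side of (2) is always zero.

Next take $D=\omega_a$ and $\lambda=0$. Since $t_ab=-t_ba$ and $\omega_a$ is skew,
$$\sum_{a,b}|t_ab|^2=2\sum_{a,b}\langle t_ab,\omega_ab\rangle=-2\sum_a\operatorname{tr}(\omega_at_a)=0 .$$

Hence $f(a,b,c)=\langle\omega_ab,c\rangle$ is symmetric in $a,b$ and skew in $b,c$. This gives $f(a,b,c)=-f(b,c,a)$, and three applications give $f=-f$. So $\omega=0$. Now (1) says that $\theta$ is a derivation. It vanishes on the generators $N_1$, so $\theta=0$. ∎

## 4. Proof of Theorem 1

### Step 1. The candidates

Call a connection on $N$ *admissible* if it preserves the layers, $g$ and the bracket. A *pair* $p=(I,\nabla)$ consists of a grading and an admissible connection. The strongly compatible connections on $TM$ are exactly the connections $I^{-1}\nabla I$ with $\nabla$ admissible. So the theorem is a statement about pairs.

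Pairs exist. A grading is given by orthogonal complements for any Riemannian metric. To find a connection, take a local homogeneous orthonormal frame of $N$. Since the symbol is constant, the structure constants form a smooth map into a single orbit of the compact group $\prod_k\mathrm O(\operatorname{rank}N_k)$. A local section of the orbit map rotates the frame into one with constant structure constants. In that frame $\mathfrak s$ is a fixed space of matrices, so it is a smooth bundle, and the trivial connection is admissible. Patch these connections with a partition of unity.

By the Leibniz rules, an admissible $\nabla$ preserves $\mathfrak s\subset\operatorname{End}N$ and has $\mathfrak s$-valued curvature. The other admissible connections are obtained by adding arbitrary $\mathfrak s$-valued one-forms.

Let $\mathfrak g=\mathfrak s\oplus N$ be the semidirect sum, with $[D,a]=Da$. Give $\mathfrak s$ weight $0$ and make it orthogonal to $N$. A $\mathfrak g$-valued multilinear form on $N$ has *degree* $m$ if it sends arguments of total weight $k$ to weight $k-m$. Elements of negative weight are zero. Write $O(m)$ for a sum of forms of degrees at least $m$.

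Let $C^1$ and $C^2$ be the bundles of $\mathfrak g$-valued one-forms and two-forms on $N$ that are $O(1)$. A section of $C^1$ that is $O(s+1)$ vanishes.

A section of $C^1$ has the form $\varphi=\theta+\omega$, where $\theta:N\to N$ strictly lowers weights and $\omega:N\to\mathfrak s$ is arbitrary. Define the pair $p+\varphi=(I',\nabla')$ by
$$I'=(1+\theta)I,\qquad \nabla'_X=\nabla_X+\omega_{IX}.$$
For fixed $p$, every pair equals $p+\varphi$ for exactly one $\varphi$.

### Step 2. The curvature and its variation

For vector fields $X,Y$, write $a=IX$ and $b=IY$. Transported to $N$, the torsion is
$$T(a,b)=d^\nabla I(X,Y)=\nabla_Xb-\nabla_Ya-I[X,Y].$$
Transport $R$ in the same way, and put
$$\kappa_p=T-\mathbb T+R .$$
This is a section of $C^2$. Indeed, let $a,b$ have weights $i,j$. Then $\nabla_Xb$, $\nabla_Ya$ and $R(a,b)$ have weights $j$, $i$ and $0$. The remaining term $[a,b]-I[X,Y]$ has only weights below $i+j$, by the definition of the bracket on $N$.

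Define a degree-preserving bundle map $\partial:C^1\to C^2$ by
$$\partial\varphi(a,b)=[\varphi a,b]+[a,\varphi b]-\varphi[a,b].$$
We claim that, for $m\ge1$,
$$\varphi=O(m)\quad\Longrightarrow\quad\kappa_{p+\varphi}=\kappa_p+\partial\varphi+O(m+1).\tag{3}$$

To see this, start from
$$d^{\nabla'}I'(X,Y)=d^\nabla I(X,Y)+d^\nabla(\theta I)(X,Y)+\omega_a(b+\theta b)-\omega_b(a+\theta a),$$
$$R'(X,Y)=R(X,Y)+d^\nabla(\omega I)(X,Y)+[\omega_a,\omega_b].$$
Add these equations, add $[a+\theta a,b+\theta b]$ to both sides, and use
$$d^\nabla(\varphi I)(X,Y)=(\nabla_X\varphi)b-(\nabla_Y\varphi)a+\varphi\,T(a,b).$$
The result is
$$\begin{aligned}\kappa_{p+\varphi}(a+\theta a,b+\theta b)={}&\kappa_p(a,b)+\partial\varphi(a,b)\\&+(\nabla_X\varphi)b-(\nabla_Y\varphi)a+\varphi\big((T-\mathbb T)(a,b)\big)+[\varphi a,\varphi b].\end{aligned}$$

Let $a,b$ have weights $i,j\geq1$. Since $\nabla$ preserves weights, the four terms in the second line have weights at most
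$$j-m,\qquad i-m,\qquad i+j-1-m,\qquad i+j-2m .$$
Each of these is at most $i+j-m-1$. The same bound holds for the difference between the left side and $\kappa_{p+\varphi}(a,b)$, because $\theta=O(m)$ and $\kappa_{p+\varphi}=O(1)$. This proves (3).

### Step 3. Conditions (A) and (B) say that $\partial^*\kappa_p=0$

Each fibre of $C^1$ is spanned by the maps $\varphi=\langle v,\cdot\rangle z$, where $v\in N_i$ and $z\in\mathfrak g$ has weight less than $i$. For such a map,
$$\partial\varphi(a,b)=\langle v,a\rangle[z,b]-\langle v,b\rangle[z,a]-\langle\chi(v),a\wedge b\rangle z .$$
The form $\mathbb T$ has degree $0$, so it is orthogonal to $\partial\varphi$. Also $[z,\cdot]$ maps $N$ into $N$. Therefore
$$\langle\kappa_p,\partial\varphi\rangle=\langle T(v,\cdot),[z,\cdot]\rangle-\langle(T+R)(\chi(v)),z\rangle .$$
For $z=D\in\mathfrak s$, the vanishing of this expression is (A). For $z=w\in N$ we have $[w,\cdot]=-\mathbb T(w,\cdot)$, and its vanishing is (B).

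### Step 4. Solving the equation

The $N$-component of $\partial\varphi$ is the left side of (1). By Lemma 2, $\partial$ is injective on each fibre. Hence
$$L=(\partial^*\partial)^{-1}\partial^*:C^2\to C^1$$
is a smooth bundle map with $L\partial=1$. It preserves degrees, since different degrees are orthogonal. By Step 3 we must solve $L\kappa_p=0$. Applying $L$ to (3) gives
$$\varphi=O(m)\quad\Longrightarrow\quad L\kappa_{p+\varphi}=L\kappa_p+\varphi+O(m+1).\tag{4}$$

*Existence.* Start with any pair, and repeatedly replace $p$ by $p+(-L\kappa_p)$. Initially $L\kappa_p=O(1)$. By (4), each replacement improves $O(m)$ to $O(m+1)$. After $s$ replacements $L\kappa_p$ is $O(s+1)$, so it vanishes.

*Uniqueness.* Suppose that $L\kappa_p=L\kappa_{p+\varphi}=0$. By (4), $\varphi=O(m)$ implies $\varphi=O(m+1)$. Since $\varphi=O(1)$, we get $\varphi=0$.

This proves Theorem 1. ∎

**Remark.** This also proves Morimoto's theorem. An adapted Cartan connection on the bundle of isometric frames of $N$ is the sum of the connection form of an admissible $\nabla$ and a grading $I$ written in the frame. Its curvature is $\kappa_p$. Step 4 works for any degree-preserving left inverse of $\partial$, so other conventions for the inner products on the layers are covered too.

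## 5. Without constant symbol

In general no connection preserves both the metric and the bracket, and $\dim\mathfrak s_x$ may jump. Hladky [H] constructed intrinsic complements under a nondegeneracy hypothesis. The problem of constructing an analogue of a Cartan connection is studied in [BCM]; we do not address it here. Because Lemma 2 is pointwise and involves only torsion, it gives the following.

**Theorem 3.** *Every bracket-generating, equiregular sub-Riemannian manifold has a canonical smooth grading and a canonical affine connection preserving that grading and its induced Riemannian metric. Both are preserved by all smooth local isometries.*

*Proof.* Now let a pair consist of a grading and a connection on $N$ that preserves the layers and the inner product. Such pairs exist. Two of them differ by $\varphi=\theta+\omega$ as before, except that $\omega$ takes values in the smooth bundle $\bigoplus_k\mathfrak{so}(N_k)$, of weight $0$. Replace $\kappa_p$ and $\partial$ by
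$$\tau_p=\big(T-\mathbb T,\ -\nabla\mathbb T\big),\qquad \delta\varphi=(\delta_1\varphi,\delta_2\varphi).$$
Here $\nabla\mathbb T(a,b,c)=(\nabla_{I^{-1}a}\mathbb T)(b,c)$, the form $\delta_1\varphi$ is the left side of (1), and
$$\delta_2\varphi(a,b,c)=\omega_a[b,c]-[\omega_ab,c]-[b,\omega_ac].$$
Then $\tau_p=O(1)$, and $\delta$ preserves degrees. It is injective on each fibre: $\delta_2\varphi=0$ says that $\omega$ takes values in $\mathfrak s$, and then Lemma 2 applies.

The analogue of (3) holds. For the first component it is the $N$-component of the calculation in Step 2, which uses neither $\nabla\mathbb T=0$ nor the derivation property of $\omega_a$. For the second it follows from $\nabla'\mathbb T=O(1)$ and
$$-\nabla'\mathbb T(a+\theta a,b,c)=-\nabla\mathbb T(a,b,c)+\delta_2\varphi(a,b,c).$$

Step 4, with $L=(\delta^*\delta)^{-1}\delta^*$, now gives exactly one pair with $\delta^*\tau_p=0$. This condition is intrinsic and has a unique solution on every open set. Hence local isometries preserve the solution. ∎

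The normalization here is different from (A) and (B). I do not claim that the two pairs agree when the symbol is constant.

## 6. The flatness theorems

**Corollary 4** ([G, Corollary 6.4]). *Suppose the symbol is constant, equal to $\mathfrak n$. If some pair as in Section 4 has $R=0$ and $T=\mathbb T$, then it is the pair of Theorem 1, and $M$ is locally isometric to the Carnot group of $\mathfrak n$. Conversely, if $M$ is locally isometric to that group, the pair of Theorem 1 has $R=0$ and $T=\mathbb T$.*

*Proof.* If $\kappa_p=0$, then $p$ is the pair of Theorem 1 by Step 3. Since $R=0$, parallel transport identifies the fibres of $N$ locally and isometrically with $\mathfrak n$. Then $I$ is an $\mathfrak n$-valued coframe, and $T=\mathbb T$ reads
$$dI(X,Y)+[IX,IY]=0.$$
A solution of this equation is locally the pullback of the Maurer–Cartan form under a map to the group [S, Chapter 3, Theorem 6.1]. That map is the required local isometry.

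Conversely, on the group, take the left-invariant grading and make the left-invariant fields parallel. This pair has $\kappa=0$, so uniqueness finishes the proof. ∎

**Growth vector $(2,3,5)$.** For completeness we derive Grong's explicit criterion [G, Theorem 1.1], following his construction of the grading.

Let $X_1,X_2$ be a local orthonormal frame of $E$. Put $X_3=[X_1,X_2]$ and $X_{3+j}=[X_j,X_3]$ for $j=1,2$. Let $c_{ij}^k$ be the structure functions and $\alpha^k$ the dual coframe. For $i,j\in\{1,2\}$, set
$$f_i=c_{i4}^4+c_{i5}^5,\qquad \eta=\alpha^3+f_1\alpha^4+f_2\alpha^5,$$
$$h_{ij}=-d\eta(X_i,X_{3+j})=c_{i,3+j}^3+f_1c_{i,3+j}^4+f_2c_{i,3+j}^5-X_if_j,$$
$$Z=X_3+f_2X_1-f_1X_2,\qquad Y_j=X_{3+j}-f_jZ+h_{2j}X_1-h_{1j}X_2 .$$
(The displayed $Y_j$ in [G] have $X_3$ in place of $Z$, and a misprinted index. The fields above give the intrinsic grading used in the proof there.)

Let $\bar g$ make $X_1,X_2,Z,Y_1,Y_2$ orthonormal. Define a metric connection on $E$ as follows. In horizontal directions, project the Levi-Civita connection of $\bar g$ to $E$. For $U\perp E$, put
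$$\langle\nabla_UX,X'\rangle=\langle[U,X],X'\rangle+\tfrac12(\mathcal L_U\bar g)(X,X').$$
Extend it to $TM$ by making $Z$ and the map $X_j\mapsto Y_j$ parallel.

**Corollary 5.** *The metric $\bar g$ and the connection $\nabla$ are independent of the frame. The manifold is locally isometric to the Cartan nilpotent group if and only if $R=0$ and the only nonzero torsion components are $T(X_2,X_1)=Z$ and $T(Z,X_j)=Y_j$.*

*Proof.* An orthogonal change $A$ of $X_1,X_2$ acts on the class of $X_3$ in $N_2$ by $\det A$. It acts on the classes of $X_4,X_5$ in $N_3$ by $(\det A)A$. So $\Psi=\alpha^4\wedge\alpha^5$ is intrinsic up to sign.

A hyperplane field containing $E$ but not $E^2$ is spanned by $E$ and two fields $U_j=X_{3+j}-u_jX_3$. We have $d\Psi(X_1,X_2,\cdot)=0$ and
$$d\Psi(X_i,U_1,U_2)=-\alpha^4([X_i,U_1])-\alpha^5([X_i,U_2])=u_i-f_i .$$
Thus $\ker\eta$ is the only such hyperplane field on which $d\Psi$ vanishes. Since $\eta(X_3)=1$, the form $\eta$ is intrinsic up to sign.

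Now $d\eta(X_1,X_2)=-1$ and $d\eta(X_i,X_3)=-f_i$. It follows that $Z,Y_1,Y_2$ span the $d\eta$-orthogonal complement of $E$. Its intersections with $E^2$ and with $\ker\eta$ are $V_2=\mathbb RZ$ and $V_3=\operatorname{span}(Y_1,Y_2)$. So this grading is intrinsic, and $Z,Y_j$ transform as their classes in $N$ do. Hence $\bar g$ and $\nabla$ are intrinsic.

The connection form of $\nabla$ is a multiple of the derivation that rotates $(X_1,X_2)$ and $(Y_1,Y_2)$ together. So $\nabla$ is strongly compatible. The stated conditions are $R=0$ and $T=\mathbb T$, and Corollary 4 gives the local isometry.

Conversely, take a left-invariant frame on the Cartan group. All $f_i$ and $h_{ij}$ vanish, and all brackets of frame fields are orthogonal to $E$. The frame is therefore parallel, and the conditions hold. ∎
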